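# Entanglement dynamics of $n$ qubits in a common environment for any number of excitations and any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ qubits coupled to one thermal reservoir with mean photon number $\bar n$. Initially $n_e$ of them are excited, where $0<n_e<n$ is arbitrary. We prove that every pair made of an initially excited and an initially unexcited qubit is entangled at all positive times and all finite temperatures. Its steady concurrence equals $1/(n+\bar n\,|n-2n_e|+\bar n^2)$ up to absolute constant factors. We also determine the distillable entanglement between the two groups of qubits to within $\log_2e$ ebits at all times, and evaluate it in the steady state uniformly in $n$, $n_e$ and $\bar n$. At fixed temperature it grows as $\frac14\log n$ at half filling. Its maximum is $\frac12\log n$, reached when $n_e$ differs from $n/2$ by an amount of order $\sqrt n$.

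## 1. Introduction

Qubits that share a reservoir can become entangled without interacting directly. Memarzadeh and Mancini [1] solved this problem at zero temperature for $n$ qubits with one or two initial excitations. Bakhshi, Morsheddoost and Zeynali [2] treated one excitation for general $n$ and two excitations for $n=3,4$, and raised the question of thermal noise. Both works solve the Lindblad equation on a subspace of operators whose dimension grows with the number of excitations.

Several related results are known. For two qubits in a thermal reservoir, the singlet fraction determines the steady entanglement [3,4]. Hama et al. [5] described the excited and unexcited qubits as two collective spins, a description that we adopt. They found steady entanglement between the two at zero temperature, with a single qubit in one group as their main example. Dark states of two ensembles have since been studied as sources of entanglement and for sensing [6–8]. Jian [9] found the largest entanglement of a dark state when one group has $O(\sqrt n)$ qubits, attained by conditioning on the absence of emission. Logarithmic entanglement is also known for maximally mixed singlet states [10,11].

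Here we treat the unconditioned evolution for all $n$, $n_e$ and $\bar n$. Put

$$
d=|n-2n_e|,\qquad R=d+\sqrt n,\qquad \kappa=n/R,\qquad \nu=1+\bar n .
$$

The constants in $O(1)$, $\lesssim$ and $\asymp$ are independent of $n$, $n_e$ and $\bar n$. Entropies are in nats. The contributions are the following.

- An initially excited and an initially unexcited qubit have concurrence $C=(\sqrt{P_{00}}-\sqrt{P_{11}})^2$, where $P_{00}$ and $P_{11}$ are populations of the pair. It satisfies $0<C\le 8/n$ for all $t>0$, so there is no sudden death and no critical temperature.
- The steady concurrence is given by explicit sums, and $C(\infty)\asymp(n+\bar nd+\bar n^2)^{-1}$.
- At all times, the distillable entanglement $E_D$ between the groups exceeds their coherent information by at most one nat.
- In the steady state, $E_D=\ln\big[1+\sqrt{\kappa/\nu}+\kappa d/(\nu R)\big]+O(1)$.

To our knowledge, these statements are new for general $n_e$ and $\bar n$. Section 2 treats the concurrence at finite times, Section 3 the thermal steady state, and Section 4 the entanglement between the groups.

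## 2. Entanglement Dynamics of an $n$-Qubit System with Arbitrarily Many Initial Excitations

### 2.1 Theoretical Framework

Let $\mathbf J$ be the total spin and $\mathcal D[O]\rho=2O\rho O^\dagger-\{O^\dagger O,\rho\}$. The model of [2] is

$$
\dot\rho=\gamma\nu\,\mathcal D[J_-]\rho+\gamma\bar n\,\mathcal D[J_+]\rho . \tag{1}
$$

We set $2\gamma=1$ and $x=\bar n/\nu\in[0,1)$. In the initial state $\psi_0$, one group of qubits is in $|1\rangle$ and the other is in $|0\rangle$. Whichever is excited, we call the smaller group $A$ and the larger group $B$. Their sizes are $1\le k\le l$, so $d=l-k$, and $\psi_0$ has $J_z=M=\pm d/2$.

Each group stays in its symmetric subspace, so the system consists of two spins $\mathbf A$ and $\mathbf B$ of lengths $k/2$ and $l/2$. We label the sectors of total spin by $s=0,\dots,k$ and write

$$
J=d/2+s,\qquad D=2J+1,\qquad X=s(s+d+1),\qquad r=k-s .
$$

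The sector projectors $\Pi_s$ are conserved. The $\binom nk$ permutations of $\psi_0$ all have the same weight at spin $J$. This weight is therefore the multiplicity of $J$ among $n$ qubits divided by $\binom nk$:

$$
p_s=\frac{\binom n{k-s}-\binom n{k-s-1}}{\binom nk}=\frac{D\lambda_s}{l+1},\qquad
\lambda_s=\frac{\binom{n+1}{k-s}}{\binom{n+1}{k}}=\prod_{i=0}^{s-1}\frac{k-i}{l+2+i}. \tag{2}
$$

### 2.2 Concurrence of a Pair

Take qubits $i\in A$ and $j\in B$. Equation (1) is real in the computational basis, and $\rho(t)$ commutes with $J_z$. The only coherence of the pair is thus the real number $z=\langle01|\rho_{ij}|10\rangle$.

The swap of $i$ and $j$ commutes with $J_\pm$, so its mean $P_{00}+P_{11}+2z$ keeps its initial value, which is zero. Wootters' formula [12] gives

$$
C=2\max\{0,|z|-\sqrt{P_{00}P_{11}}\}=\big(\sqrt{P_{00}}-\sqrt{P_{11}}\big)^2 . \tag{3}
$$

To bound $C$, purify the state as $|0\rangle_i\chi_0+|1\rangle_i\chi_1$. Let $b_0,b_1$ be bosonic annihilation operators for the two levels of $B$. The sum of the swaps over $j\in B$ is $\sum_{a,a'}|a\rangle\langle a'|\otimes b_{a'}^\dagger b_a$. Its vanishing mean is equivalent to

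$$
\|b_0^\dagger\chi_0+b_1^\dagger\chi_1\|^2=1 .
$$

Each $\|b_a^\dagger\chi_a\|$ lies between $\sqrt{lP_{aa}}$ and $\sqrt{lP_{aa}}+1$. The triangle inequality then gives $C\le4/l$.

Put $P_\pm=P_{00}\pm P_{11}$. By (3), the pair is entangled exactly when $P_-\ne0$.

### 2.3 Evolution of the Population Difference

The operator $Z=A_z/k+B_z/l$ satisfies $\langle Z\rangle=-P_-$ and $Z\psi_0=0$. By the Wigner–Eckart theorem, it connects only equal or adjacent sectors, with

$$
\langle J,m|Z|J,m\rangle=\zeta_sm,\qquad
\zeta_s=\frac1{2kl}\Big[n-\frac{d^2(n+2)}{D^2-1}\Big],\qquad
\langle L,m|Z|L-1,m\rangle\propto\sqrt{L^2-m^2}.
$$

The second term of $\zeta_s$ is absent if $d=0$. Define $K_0=K_{k+1}=0$ and, for $1\le s\le k$,

$$
K_s=\frac{2p_s\,s(s+d)(l+s+1)}{kl\,D(D-1)}>0 . \tag{4}
$$

Equation (2) gives $K_{s+1}=2p_s(s+1)(s+d+1)(k-s)/[klD(D+1)]$, and adding the two expressions gives $K_s+K_{s+1}=p_s\zeta_s$.

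Let $c_s=\langle\psi_0|\Pi_sZ\Pi_{s-1}|\psi_0\rangle$ and $c_0=0$. The relation $\langle\psi_0|\Pi_sZ|\psi_0\rangle=0$ reads $Mp_s\zeta_s+c_s+c_{s+1}^*=0$. By induction, $c_s=-MK_s$.

In the Heisenberg picture, the blocks of $Z$ keep the forms

$$
\sum_mu_J(m,t)\,|J,m\rangle\langle J,m|,\qquad
\sum_m\sqrt{L^2-m^2}\,v_L(m,t)\,|L,m\rangle\langle L-1,m|,
$$

up to constant factors, with $u_J(m,0)=m$ and $v_L(m,0)=1$. Write $f_\pm=f(m\pm1)$. Equation (1) gives $\dot u_J=G_Ju_J$ and $\dot v_L=\Gamma_Lv_L$, where

$$
\begin{aligned}
G_Jf&=\nu(J+m)(J+1-m)(f_--f)+\bar n(J-m)(J+1+m)(f_+-f),\\
\Gamma_Lf&=\nu(L-1+m)(L+1-m)(f_--f)\\
&\quad+\bar n(L-1-m)(L+1+m)(f_+-f)+(m-1-2\bar n)f .
\end{aligned}
$$

Collecting the blocks, we obtain

$$
P_-(t)=\sum_{s=1}^kK_s\big[2Mv_L(M,t)-u_{L-1}(M,t)-u_L(M,t)\big]_{L=d/2+s}. \tag{5}
$$

For one excitation at $\bar n=0$ we have $P_{11}=0$ and $K_1=2/n^2$. Equation (5) then gives the result of [1,2], namely $C=2f(1-f)$ with $f=(1-e^{-n\gamma t})/n$.

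### 2.4 Absence of Sudden Death

We show that every term of (5) is positive by proving

$$
m\,v_L\ \ge\ u_{L-1}\ >\ u_L\qquad(|m|\le L-1,\ t>0). \tag{6}
$$

A linear system with nonnegative off-diagonal coefficients and a nonnegative source preserves nonnegativity. We need the following consequence of this standard fact.

**Lemma.** Let $\Gamma$ be tridiagonal with nonnegative off-diagonal entries. Suppose that $\phi>0$ and that $q=\Gamma\phi/\phi$ is nonincreasing in $m$. If $\dot v=\Gamma v$, and $v/\phi$ is nonnegative and nonincreasing at $t=0$, then it remains so.

*Proof.* The function $f=v/\phi\ge0$ obeys $\dot f=a_m(f_--f)+b_m(f_+-f)+q_mf$ with $a_m,b_m\ge0$. Its difference $\eta=f-f_+$ obeys

$$
\dot\eta=a_m\eta_-+b_{m+1}\eta_++(q_m-b_m-a_{m+1})\eta+(q_m-q_{m+1})f_+ .
$$

The source is nonnegative, so $\eta\ge0$. ∎

**First inequality.** Put $y=L-m\ge1$, $\epsilon_y=1-x^y$ with $\epsilon_0=0$, and

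$$
\phi_y=\frac{\epsilon_y}{y}=\int_x^1z^{y-1}dz .
$$

Using the identity $\nu\epsilon_{y+1}+\bar n\epsilon_{y-1}=(\nu+\bar n)\epsilon_y$, we find

$$
\begin{aligned}
\Gamma_L\phi&=\nu(2L-1-y)\epsilon_{y+1}+\bar n(2L+1-y)\epsilon_{y-1}-(\nu+\bar n)(2L-y)\epsilon_y-(L-y)\phi_y\\
&=-L\phi_y-2x^y .
\end{aligned}
$$

Both $\Gamma_L\phi/\phi=-L-2yx^y/(1-x^y)$ and $1/\phi$ are nonincreasing in $m$. By the lemma, $f=v/\phi$ is nonnegative and nonincreasing, where $v=v_L$. Therefore

$$
\begin{aligned}
(\partial_t-G_{L-1})(mv)
&=L\big[\nu(L-1+m)v_--\bar n(L-1-m)v_+-(\nu+\bar n)mv\big]\\
&\ge Lf\big[\nu(2L-1-y)\phi_{y+1}-\bar n\epsilon_{y-1}-(\nu+\bar n)(L-y)\phi_y\big]\\
&=L^2f\,\nu\int_x^1z^{y-1}(2z-1-x)\,dz\ \ge0 .
\end{aligned}
$$

The integral is nonnegative because both factors are nondecreasing and the second has mean zero. Since $mv=u_{L-1}$ at $t=0$, the first inequality follows.

**Second inequality.** Let $\delta(m)=u_L(m+1)-u_L(m)$ and $a(m)=(L+m)(L+1-m)$. Then $\delta=1$ initially, and

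$$
\dot\delta=\nu a(m)\delta_--(\nu+\bar n)a(m+1)\delta+\bar n\,a(m+2)\delta_+ ,
$$

so $\delta\ge0$. For $\bar n>0$, the choice $\phi=x^{-m}$ gives $q=-2m-2\nu$, and the lemma yields $\nu\delta_-\ge\bar n\delta$. For $\bar n=0$ this inequality is immediate. Thus

$$
(\partial_t-G_{L-1})(u_{L-1}-u_L)=2L(\nu\delta_--\bar n\delta)\ge0 .
$$

At $t=0$ the source equals $2L$ for every $m$. Since $e^{tG_{L-1}}$ is a stochastic matrix, Duhamel's formula gives $u_{L-1}>u_L$ for all $t>0$. This proves (6).

**Result 1.** *For all $0<n_e<n$, all finite $\bar n$ and all $t>0$, an initially excited and an initially unexcited qubit have*

$$
0<C(t)=\big(\sqrt{P_{00}}-\sqrt{P_{11}}\big)^2\le\frac4{\max(n_e,\,n-n_e)} .
$$

## 3. Effects of Thermal Noise on the Steady State

### 3.1 Structure of the Steady State

For $J\neq J'$, the coefficients of $|J,m\rangle\langle J',m|$ obey a linear system with nonnegative off-diagonal entries. Its column sums are strictly negative, by the arithmetic–geometric mean inequality applied to the two unequal emission rates. These coherences therefore decay. Within sector $s$, detailed balance gives $|J,j-J\rangle$ a weight proportional to $x^j$, for $0\le j<D$. The steady state is the mixture of these Gibbs states with weights $p_s$.

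Let $Q$ be the number of excitations of $B$ in the state $|J,-J\rangle$. The condition $J_-|J,-J\rangle=0$ gives the known recurrence (see [9])

$$
\frac{\Pr(Q=q+1)}{\Pr(Q=q)}=\frac{(r-q)(s+q+1)}{(q+1)(l-q)} .
$$

This is a beta-binomial law. Given $s$, draw $\xi\sim\mathrm{Beta}(s+1,s+d+1)$ and then $Q\sim\mathrm{Bin}(r,\xi)$. In particular,

$$
\bar\xi:=\mathbb E[\xi|s]=\frac{s+1}{D+1}=\frac12-\frac d{2(D+1)},\qquad
\operatorname{Var}(Q|s)=r\bar\xi(1-\bar\xi)\frac{D+1+r}{D+2}. \tag{7}
$$

Each Gibbs state is obtained by applying a random rotation $g$ to $|J,-J\rangle$. The rotation tilts the $z$ axis by an angle $\alpha$ in a uniformly random direction, and $w=\sin^2(\alpha/2)\in[0,1]$ has density

$$
f_D(w)=\frac{D\,(1+w/\bar n)^{-D-1}}{\bar n\,(1-x^D)} . \tag{8}
$$

At $\bar n=0$ we set $\alpha=0$. To verify (8), note that the rotated state has $j\sim\mathrm{Bin}(2J,w)$. The substitution $w'=w/[x+(1-x)w]$ turns the average of this law into a constant times $x^j$.

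Two estimates follow:

$$
\mathbb E[w|s]\lesssim\frac\nu D,\qquad
\mathbb E[\ln\sin^2\alpha\,|\,s]\ge-\ln(1+D/\bar n)-2\quad(\bar n>0). \tag{9}
$$

The first holds because $w\le1$ and $2J\,\mathbb E[w|s]=\langle j\rangle\le\bar n$. For the second, Bernoulli's inequality gives

$$
(1-x^D)^{-1}\le1+\bar n/D. \tag{10}
$$

Hence $f_D\le1+D/\bar n$, and $\mathbb E[\ln w|s]\ge-\ln(1+D/\bar n)-1$. Also $\mathbb E[\ln(1-w)|s]\ge-1$, because $f_D$ is decreasing. Finally, $\sin^2\alpha=4w(1-w)$.

### 3.2 Distribution of the Total Spin

Note that $\frac12\le\kappa\le\sqrt n\le R$. The product in (2) gives $\lambda_s\le e^{-X/(n+1)}\le e^{1-s/(2\kappa)}$, and $D\le R(1+2s/\kappa)$. For fixed $a>-1$ and $b\ge-1$, it follows that

$$
p_sD^b\lesssim\frac{R^b}{\kappa}e^{-s/(4\kappa)},\qquad
\mathbb E[(s+1)^aD^b]\lesssim\kappa^aR^b. \tag{11}
$$

Let $H$ denote Shannon entropy. Then

$$
\mathbb E\ln(s+1)=\ln\kappa+O(1),\quad \mathbb E\ln D=\ln R+O(1),\quad H(s)=\ln\kappa+O(1). \tag{12}
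$$

The first two estimates follow from Jensen's inequality and (11), used with exponents of both signs. The third follows from $\max_sp_s\lesssim1/\kappa$ and $\mathbb Es\lesssim\kappa$.

We also need two exact moments. The weights $p_s$ do not depend on which group is excited, so take it to be $A$. Then $J_+J_-$ has eigenvalue $X$ on $\Pi_s\psi_0$. Moreover $J_+J_-\psi_0=k\psi_0+\sqrt{kl}\,\psi_1$, where $\psi_1$ is a unit vector orthogonal to $\psi_0$. Thus

$$
\mathbb EX=k,\qquad \mathbb EX^2=kn . \tag{13}
$$

### 3.3 Steady Concurrence

In sector $s$, let $\mu_s=-\langle J_z\rangle=J-\bar n+Dx^D/(1-x^D)$. The limit of (5) is

$$
P_-(\infty)=\sum_{s=1}^kK_s(\mu_{s-1}+\mu_s). \tag{14}
$$

In the state $|J,-J\rangle$, the pair has $P_{11}=\mathbb E[Q(r-Q)|s]/(kl)$ and $P_-=\zeta_sJ$. Its value of $P_+$ and its triplet weight $\frac34+\mathbf A\cdot\mathbf B/(kl)$ are therefore

$$
\pi_s=\frac{2r(r-1)(s+1)(s+d+1)}{kl(D+1)(D+2)}+\zeta_sJ,\qquad
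\tau_s=\frac12+\frac{X-k}{2kl}.
$$

Rotating the triplet by $\alpha$ gives

$$
P_+(\infty)=\mathbb E\big[\pi_s(1-\tfrac12\sin^2\alpha)+(\tau_s-\pi_s)\sin^2\alpha\big]. \tag{15}
$$

For $n=4$, $n_e=2$ and $\bar n=0$, these formulas give $P_{00}=4/9$, $P_{11}=1/36$ and $C=1/4$, in agreement with [2].

**Size of $P_-$.** Put $x=e^{-\beta}$ and let $J\ge\frac12$. Then $\partial_\beta\mu_s=\operatorname{Var}J_z$, which is $\asymp J^2$ for $\beta J\le1$. Since $\mu_s$ increases from $0$ to $J$, we have $\mu_s\asymp\min(J,\beta J^2)\asymp J^2/(J+\bar n)$. Equation (4) gives $K_s\asymp p_sX/(kD^2)$, so

$$
P_-(\infty)\asymp\frac1k\,\mathbb E\frac X{D+\bar n}\asymp\frac1{R+\bar n}. \tag{16}
$$

For the upper bound in the last step, use $\mathbb EX=k$ and $\mathbb E[X/D]\lesssim k/R$. The latter follows from $X/D\le s$ and (11) if $k\ge n/3$, and from $D\ge d\gtrsim R$ otherwise. For the lower bound, apply Jensen's inequality with the probability weights $p_sX/k$. By (13), the mean of $D^2=(d+1)^2+4X$ under these weights is $(d+1)^2+4n\lesssim R^2$.

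**Size of $P_+$.** Equation (11), together with (16) at $\bar n=0$, gives $\mathbb E\pi_s\lesssim\kappa/R$. Equations (9) and (15) then give $P_+\lesssim\min\{1,(\kappa+\bar n)/R\}$.

In the other direction, $P_+\ge\frac12\mathbb E[\tau_s\sin^2\alpha]$, and $\tau_s\ge\frac14$ if $l\ge2$. If $l=1$, we keep only the sector $s=1$, for which $p_1=\frac12$ and $\tau_1=1$. Using (9) and Jensen's inequality, we obtain

$$
\frac{\bar n}{R+\bar n}\lesssim P_+(\infty)\lesssim\frac{\kappa+\bar n}{R+\bar n}.
$$

Equation (3) implies $P_-^2/(2P_+)\le C\le P_-^2/P_+$. Hence $C\gtrsim[(R+\bar n)(\kappa+\bar n)]^{-1}$, with a matching upper bound when $\bar n\ge\kappa$. When $\bar n<\kappa$, the matching bound is $C\le8/n=8/(R\kappa)$.

**Result 2.** *The steady concurrence is given exactly by (3), (14) and (15), and*

$$
C(\infty)\asymp\frac1{(R+\bar n)(\kappa+\bar n)}\asymp\frac1{n+\bar n\,|n-2n_e|+\bar n^2}.
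$$

The thermal expression proposed in [2] for one excitation has the limit $2(\nu/n)(1-\nu/n)$. This vanishes at $\bar n=n-1$ and is negative beyond it. Results 1 and 2 correct that expression.

## 4. Entanglement Between the Two Groups of Qubits

### 4.1 Distillable Entanglement at All Times

Let $S$ denote von Neumann entropy, and let $I_c=S(B)-S(AB)$ be the coherent information. We use the hashing inequality [13] and the relative entropy bound [14]:

$$
I_c\le E_D\le E_R^\infty:=\lim_{N\to\infty}\frac1N\min_{\sigma\ \mathrm{separable}}S(\rho^{\otimes N}\|\sigma).
$$

To close the gap, we compare $\rho$ with the Choi operator of an entanglement-breaking channel, as in [15], and use asymptotic pinching [16,17]. The operator suited to (1) is the rotational average of the initial state:

$$
W=(l+1)\int_{SU(2)}U_g|\psi_0\rangle\langle\psi_0|U_g^\dagger\,dg=\sum_s\lambda_s\Pi_s .
$$

The second equality follows from Schur's lemma and (2). The operator $W$ is separable and positive definite, and $\operatorname{tr}_AW=I_B$.

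Write $\rho_B^{\otimes N}=\sum_aa\,E_a$, where $a$ runs over the distinct eigenvalues and $E_a$ are the spectral projectors. The number of terms is $N'\le(N+1)^{l+1}$. Define

$$
\widetilde W=\sum_aE_aW^{\otimes N}E_a,\qquad \sigma=\sum_aa\,E_aW^{\otimes N}E_a=\rho_B^{\otimes N}\widetilde W .
$$

Then $\sigma$ is a separable state, and its two factors commute. The pinching inequality [16] states that $\widetilde W\ge W^{\otimes N}/N'$. Since the logarithm is operator monotone,

$$
S(\rho^{\otimes N}\|\sigma)\le N\big[I_c-\operatorname{tr}\rho\ln W\big]+\ln N' .
$$

The correction $-\operatorname{tr}\rho(t)\ln W=-\sum_sp_s\ln\lambda_s$ depends on neither time nor temperature.

To bound it, put $F_s=\binom n{k-s}/\binom nk$, so that $p_s=F_s-F_{s+1}$. Pascal's rule gives $\lambda_s=(F_s+F_{s+1})/(1+F_1)\ge(F_s+F_{s+1})/2$. By convexity of $-\ln$,

$$
-\sum_sp_s\ln\lambda_s\le\sum_s\int_{F_{s+1}}^{F_s}(-\ln z)\,dz=1 .
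$$

**Result 3.** *For all $0<n_e<n$, all finite $\bar n$ and all $0\le t\le\infty$,*

$$
S(B)-S(AB)\le E_D\le E_R^\infty\le S(B)-S(AB)+1 .
$$

Every entangled two-qubit state is distillable [18], so Results 1 and 2 also show that $E_D>0$ for $0<t\le\infty$.

### 4.2 Upper Bound in the Steady State

We now compare $I_c$ with $\ln\Phi$, where

$$
\Phi=1+\sqrt{\kappa/\nu}+\frac{\kappa d}{\nu R},\qquad
\kappa\nu\Phi=\kappa\nu+\kappa^{3/2}\nu^{1/2}+\frac{\kappa^2d}R .
$$

The entropy of a sector Gibbs state is at most $\ln\nu+1$, because $\langle j\rangle\le\bar n$. Its largest eigenvalue is $1/[\nu(1-x^D)]$, so by (10) its entropy is at least $\ln\nu-\ln(1+\bar n/D)$. With (11) and (12),

$$
\ln\frac{\kappa\nu}{1+\nu/R}-O(1)\le S(AB)\le\ln(\kappa\nu)+O(1). \tag{17}
$$

If $\nu>R$, then $S(AB)\ge\ln n-O(1)$, and so $I_c\le O(1)$. We may therefore assume $\nu\le R$.

The state $\rho_B$ is diagonal in the Dicke basis. Thus $S(B)=H(Q')$, where $Q'$ is the number of excitations of $B$ in the thermal steady state. The rotation $g$ replaces $B_z$ by $B_z\cos\alpha+B_\perp\sin\alpha$, where $B_\perp$ is a transverse component. In $|J,-J\rangle$,

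$$
\langle B_\perp^2\rangle=\tfrac l4+\tfrac12\mathbb E[Q(l-Q)|s]\lesssim n^2(s+1)/D .
$$

For any constant $c$, the triangle inequality in each rotated state gives

$$
\mathbb E|Q'-c|\le\mathbb E\Big[|r\bar\xi-c|+\sqrt{\operatorname{Var}(Q|s)}+lw+\langle B_\perp^2\rangle^{1/2}\sin\alpha\Big].
$$

By (7), (9) and (11), the last three terms have means

$$
\mathbb E\sqrt{\operatorname{Var}(Q|s)}\lesssim\kappa^{3/2},\qquad \mathbb E[lw]\lesssim\kappa\nu,\qquad
\mathbb E\big[\langle B_\perp^2\rangle^{1/2}\sin\alpha\big]\lesssim\kappa^{3/2}\nu^{1/2}. \tag{18}
$$

If $d\ge\sqrt n$, choose $c=0$. The first term then has mean $\lesssim\kappa^2\asymp\kappa^2d/R$. If $d<\sqrt n$, choose $c=k/2$. Its mean is then $\lesssim\kappa+\kappa d\asymp\kappa+\kappa^2d/R$.

In both cases $\mathbb E|Q'-c|\lesssim\kappa\nu\Phi$. Comparison with a two-sided geometric law gives $H(Q')\le\ln(1+\mathbb E|Q'-c|)+O(1)$. Together with (17), this proves $I_c\le\ln\Phi+O(1)$.

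### 4.3 Lower Bound in the Steady State

Since $E_D\ge0$, we may assume that $\kappa/\nu$ exceeds a large absolute constant. Then $n$ is large, $k\ge n/3$ and $\nu\le\kappa\le R$. By (17), it suffices to prove

$$
S(B)\ge\ln(\kappa^2d/R)-O(1)\quad(d\ge1),\qquad
S(B)\ge\ln(\kappa^{3/2}\nu^{1/2})-O(1). \tag{19}
$$

We write $h$ for differential entropy and $I$ for mutual information.

**Preliminary estimates.** Markov's inequality gives $\Pr(s>k/2)\lesssim n^{-1/2}$. A $\mathrm{Beta}(a,b)$ variable with $a\ge1$ has mean logarithm at least $\ln[a/(a+b)]-1$. With (12), these facts give

$$
\mathbb E\ln(r+1)\ge\ln n-O(1),\qquad \mathbb E\ln[\xi(1-\xi)]\ge\ln(\kappa/R)-O(1). \tag{20}
$$

A log-concave law on the integers has largest probability at most $(\frac14+\operatorname{Var})^{-1/2}$ [19, Theorem 1.1]. Its entropy is thus at least $\frac12\ln(\frac14+\operatorname{Var})$.

The laws of $Q$ given $(\xi,s)$ and given $s$ are both log-concave, since the ratios of successive probabilities decrease. For the first, $\frac14+\operatorname{Var}\ge(r+1)\xi(1-\xi)$. For the second, (7) gives $\frac14+\operatorname{Var}\gtrsim(r+1)^2(s+1)/D^2$. Hence

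$$
H(Q|\xi,s)\ge\ln\kappa-O(1),\qquad H(Q|s)\ge\tfrac32\ln\kappa-O(1). \tag{21}
$$

**First bound in (19).** The density of $\xi$ at $z$ is

$$
\sum_s\frac{p_sD(D-1)}d\left[\frac d{d+2s}\binom{d+2s}sz^s(1-z)^{d+s}\right].
$$

By the hitting time theorem [20], the bracket is the probability that a simple random walk with upward probability $1-z$ first reaches height $d$ at step $d+2s$. The brackets therefore sum to at most one. By (11), the density is $\lesssim R^2/(\kappa d)$, so $h(\xi)\ge\ln(\kappa d/R^2)-O(1)$.

Next, $\mathbb E|k\xi-Q|\le\mathbb E[s\xi]+\sqrt{n\,\mathbb E\xi}\lesssim\kappa$. Thus $h(\xi|Q)\le h(\xi-Q/k)\le-\ln R+O(1)$, and

$$
H(Q)\ge h(\xi)-h(\xi|Q)+H(Q|\xi,s)\ge\ln(\kappa^2d/R)-O(1).
$$

This settles $\bar n=0$. For $\bar n>0$, take $Q$ and $g$ independent given $s$. Concavity of entropy and data processing give

$$
S(B)\ge H(Q|g)\ge H(Q)-I(s:g).
$$

Under (8), the variable $\ln(1+w/\bar n)$ is a truncated exponential of rate $D$, with mean at most $1/D$. Let $f_R$ be (8) with $R$ in place of $D$. The relative entropy of $f_D$ with respect to $f_R$ is then at most

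$$
\ln\frac DR+\frac RD+\ln\frac{1-x^R}{1-x^D}\le\frac DR+\frac RD ,
$$

where we used $(1-x^R)/(1-x^D)\le\max(1,R/D)$. The mean of this relative entropy bounds $I(s:g)$, and it is $O(1)$ by (11). This proves the first bound.

**Second bound in (19).** If $d\ge\sqrt n$, it follows from the first. If $\bar n\le1$, it follows from $S(B)\ge H(Q|s)$ and (21). Assume therefore that $d<\sqrt n$ and $\bar n>1$.

Apply the spin coherent state measurement to $B$. Let $\theta$ be the angle of the outcome from the ground state direction, and put $V=\sin^2(\theta/2)$. Let $\theta_0$ and $V_0$ be the same quantities before the rotation $g$. Given $Q$, the variable $V_0$ has law $\mathrm{Beta}(Q+1,l-Q+1)$. The measurement is covariant under rotations and both azimuths are uniform. The Holevo bound for the ensemble labelled by $(s,g)$ therefore reads

$$
S(B)\ge H(Q|s)+h(V)-h(V_0|s). \tag{22}
$$

We have $\operatorname{Var}(V_0|s)\le\operatorname{Var}(Q|s)/l^2+1/l$. The Gaussian entropy bound, (18) and $\kappa\asymp\sqrt n$ give

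$$
h(V_0|s)\le\ln(\kappa^{3/2}/n)+O(1).
$$

Furthermore, $\cos\theta=\cos\alpha\cos\theta_0+\sin\alpha\sin\theta_0\cos\varphi$, where $\varphi$ is uniform and independent of $(\alpha,\theta_0)$. Conditioning on $(\alpha,\theta_0)$ gives

$$
h(V)\ge\mathbb E\ln\sin\alpha+\tfrac12\mathbb E\ln[V_0(1-V_0)]-O(1).
$$

By (9) and (11), the first term is at least $\frac12\ln(\nu/R)-O(1)$.

For the second term, the binomial bound $\mathbb E[(Q+1)^{-1}|\xi,s]\le1/[(r+1)\xi]$ gives $\mathbb E\ln(Q+1)\ge\mathbb E\ln[(r+1)\xi]$. Since $l-Q\ge r-Q$, we likewise have $\mathbb E\ln(l-Q+1)\ge\mathbb E\ln[(r+1)(1-\xi)]$. The beta estimate and (20) then give $\mathbb E\ln[V_0(1-V_0)]\ge\ln(\kappa/R)-O(1)$.

Substituting these bounds and (21) into (22), we obtain

$$
S(B)\ge\ln\frac{n\sqrt{\kappa\nu}}R-O(1)=\ln(\kappa^{3/2}\nu^{1/2})-O(1).
$$

This proves (19). Combining the upper and lower bounds with Result 3 gives the steady value.

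**Result 4.** *Uniformly in $n$, $n_e$ and $\bar n$, the steady distillable entanglement between the groups is*

$$
E_D(\infty)=\ln\left[1+\sqrt{\frac n{(1+\bar n)(d+\sqrt n)}}+\frac{n\,d}{(1+\bar n)(d+\sqrt n)^2}\right]+O(1),
$$

*where $d=|n-2n_e|$. The same formula holds for $E_R^\infty$.*

### 4.4 Comparison of Initial Conditions

At any fixed temperature, Results 2 and 4 give three regimes.

| Imbalance $d$ | Pair concurrence | $E_D(\infty)$, up to a bounded term |
|---|---|---|
| $d\le n^{1/4}$ | order $1/n$ | $\frac14\ln n$ |
| $n^{1/4}\le d\le n^{1/2}$ | order $1/n$ | $\ln d$ |
| $d\ge n^{1/2}$ | order $1/n$ | $\ln(n/d)$ |

The pair concurrence has the same order for every preparation, whereas the entanglement between the groups depends strongly on it. That entanglement stays bounded for one or two excitations, the cases of [1,2], and for any fixed excited fraction other than $\frac12$. Its maximum is $\frac12\ln n+O(1)$, attained at $d\asymp\sqrt n$. To leading order this is twice the value at exact half filling.

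Both quantities have the same temperature scale $\kappa=n/(d+\sqrt n)$. The steady concurrence is of order $1/n$ exactly when $\bar n\lesssim\kappa$. The steady distillable entanglement diverges with $n$ exactly when $\kappa/(1+\bar n)\to\infty$.

## 5. Conclusion

A common thermal reservoir entangles each initially excited qubit with each initially unexcited one, at all positive times and in the steady state. This holds for any number of excitations and any finite temperature. We obtained the steady concurrence exactly, and the steady distillable entanglement between the groups up to an absolute additive constant. At fixed temperature the latter is largest when the numbers of excited and unexcited qubits differ by about $\sqrt n$.

The derivations assume exactly collective coupling, and the constants in Results 2 and 4 have not been optimized. We have not treated pairs within the same group. We also leave open whether the entanglement of formation obeys the upper bound in Result 4.
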